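# Prior-Free Auctions with Convex Payments: Half of the Optimum, and the Rate of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of a divisible good to bidders whose disutility from paying is convex. Greenwald, Oyakawa and Syrgkanis gave a truthful prior-free mechanism with a revenue guarantee below $1/8$ of the optimum, for payment functions $p^d$ with $d\ge2$ and monotone hazard rate (MHR) values. We prove a guarantee of $1/2$ for every convex payment function, every regular distribution and every number $n\ge2$ of bidders. For payment functions $p^d$ with $d>1$ and MHR values, we show that the best prior-free guarantee is $1-\Theta(n^{-2/3})$. For regular values, the best guarantee tends to $1$ when $d\ge2$ and stays bounded away from $1$ when $1<d<2$.

## 1 Introduction

When utilities are quasi-linear, a seller loses little by not knowing the distribution of values. With i.i.d. regular bidders, the second-price auction earns at least half of the optimal revenue, and its share tends to one as the market grows [3]. We ask whether these two facts survive when utilities take the form $v_ix_i-c(p_i)$ with $c$ convex. Such utilities arise, for example, when a fixed budget is used to buy output from producers with increasing marginal costs.

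Greenwald, Oyakawa and Syrgkanis [10] proposed letting one random bidder set a reserve and dividing the good among those who meet it. For $c(p)=p^d$ with $d\ge2$ and MHR values, their main theorem gives
$$\frac{APX}{OPT}\ge\frac18\Big(\frac{n-1}{n}\Big)^{1-1/d}e^{-1/d}.$$
Their mechanism has no constant guarantee for regular values.

**Example 1.1.** Let $c(p)=p^2$ and $\Pr[v\ge z]=1/(1+z)$. If $Z$ bidders meet a reserve $z$, they pay $\sqrt{Zz}$ in total. Its expectation is at most $\sqrt n$, whatever $z$ is. Lemma 5.1 below, applied with $z(u)=2u$ on $(0,n)$, shows that $OPT=\Omega(\sqrt{n\log n})$.

**Contributions.** Our benchmark is the optimal Bayesian mechanism, as in [10].

- For every convex $c$, regular $F$ and $n\ge2$, a truthful prior-free mechanism earns at least $OPT/2$ (Theorem 4.4). The seller need not know $c$, since the mechanism remains truthful when bidders report it.
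- For $c(p)=p^d$, we bound the smallest worst-case loss $1-APX/OPT$ of a truthful prior-free mechanism from both sides (Theorems 4.4, 5.3 and 6.1):

| Values | Exponent | Smallest worst-case loss |
|---|---|---|
| MHR | $d>1$ | $\Theta(n^{-2/3})$ |
| regular | $d>4$ | $\Theta(n^{-2/3})$ |
| regular | $d=4$ | $\Omega(n^{-2/3})$ and $O(n^{-2/3}\log n)$ |
| regular | $2<d<4$ | $\Theta(n^{-(d-2)/(d-1)})$ |
| regular | $d=2$ | $\Omega(1/\log n)$ and $O(\log\log n/\log n)$ |
| regular | $1<d<2$ | $\Theta(1)$ |

We do not claim that $1/2$ is the best constant, but there is little room above it. Already for two quasi-linear regular bidders, the best scale-invariant truthful mechanism guarantees only about $0.524$ [11].

**Related Work.** The closest work is [10]. With a known prior, optimal mechanisms for convex costs are studied by Zhang [17], and optimal large contests by Olszewski and Siegel [13]. For public budgets, under a stronger regularity condition, Feng and Hartline [5] show that the non-truthful all-pay auction is an $n/(n-1)$-approximation.

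The random-bid auction of Section 4 is the demand-based construction of Feng, Hartline and Li [6], applied to the second-price auction without reserve. The construction and its truthfulness are theirs. Our contribution is its prior-free revenue guarantee under convex payments.

We also borrow several techniques. We use the ex ante relaxation [1], and a Lagrangian form of it familiar from budgeted procurement [2]. The two-bidder argument combines the revenue-curve geometry of [4] with a reduction to capped linear functions, in the spirit of [14]. The monotonicity property in Lemma 2.1 is studied in its own right in [7]. Section 5 uses sample splitting [9] and the cube-root argument of Kim and Pollard [12]. Section 6 uses Assouad's method [15].

## 2 Model and Preliminaries

One unit of a divisible good is offered to $n\ge2$ bidders. Values are i.i.d. from a distribution $F$ with positive density on an interval of $[0,\infty)$, possibly unbounded. Bidder $i$ has utility $v_ix_i-c(p_i)$, where $p_i\ge0$. The function $c:[0,\infty)\to[0,\infty)$ is convex and strictly increasing, with $c(0)=0$. We call $c(p_i)$ the *perceived payment* and write $g=c^{-1}$.

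When $c(p)=p^d$ we put $a=1/(d-1)$. The symbols $\lesssim$, $\asymp$, $O$, $\Omega$ and $\Theta$ hide positive constants that depend only on $d$.

### 2.1 Constraints

Allocations always satisfy $\sum_ix_i\le1$. We write $OPT$ for the supremum of expected revenue over Bayesian incentive compatible, interim individually rational mechanisms. We write $APX$ for the expected revenue of the mechanism under discussion.

A mechanism is **truthful** if, for all reports of the others, honest reporting maximizes a bidder's utility and makes it nonnegative, in expectation over the mechanism's coins. Following [10], it is **prior-free** if it does not depend on $F$.

If $c$ is known, the coins can be removed. Replace $x_i$ by $\mathbb E x_i$ and $p_i$ by $g(\mathbb E c(p_i))$, with expectations over the coins. Utilities are unchanged, and revenue does not fall by Jensen's inequality. Our guarantees therefore also hold for deterministic mechanisms that are incentive compatible and individually rational ex post.

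### 2.2 Distributions and Properties

Let $S=1-F$. Let $v(q)$ be the value in the support with $S(v(q))=q$, let $R(q)=qv(q)$, and let $\kappa=v(1/2)$. The distribution is **regular** if $R$ is concave, and **MHR** if $f/S$ is nondecreasing on the support. MHR distributions are regular.

**Lemma 2.1.** *If $F$ is regular, then $R(q)/(1-q)$ is nondecreasing and $R\le\kappa$. Moreover, for $z>0$, $r\ge1$ and $q=S(z)$,*
$$S(z/r)\ge\frac{qr}{1-q+qr}.$$

*Proof.* The first claim follows from concavity and $R(1)\ge0$. It gives $R(q)\le2R(1/2)=\kappa$ for $q\le1/2$, while $R(q)\le v(q)\le\kappa$ for larger $q$.

For the last claim, let $q'=S(z/r)$. We may assume $0<q\le q'<1$. Then $(z/r)q'/(1-q')\ge zq/(1-q)$, which rearranges to the claim. ∎

### 2.3 Allocation, Payments, and Revenue

A **menu** is a nondecreasing function $z:(0,\bar s)\to[0,\infty)$ with $\bar s\le1$. A bidder with value $v$ receives the units $s$ with $z(s)\le v$, and her perceived payment is $C(v)=\int z(s)\mathbf 1\{z(s)\le v\}\,ds$. Put
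$$q(s)=S(z(s)),\qquad p(s)=g\Big(\int_0^sz\Big),\qquad \ell(s)=p'(s).$$
The function $p$ is locally absolutely continuous. Unit $s$ is sold with probability $q(s)$, at actual marginal price $\ell(s)$. The menu's expected quantity and expected revenue are
$$Q=\int q\,ds,\qquad H=\int q\ell\,ds=\mathbb E\,g(C(v)).$$
For regular $F$ we have $H\le g(\mathbb EC)\le g(\kappa)<\infty$.

**Lemma 2.2.** *$OPT\le n\sup H$, where the supremum is over menus with $Q\le1/n$.*

*Proof.* Given a mechanism, average its interim allocations and interim perceived payments over the bidders, obtaining $x$ and $\hat c$. Then $\mathbb Ex\le1/n$, and by Jensen's inequality the revenue is at most $n\,\mathbb Eg(\hat c(v))$.

By Myerson's characterization [8], $x$ is nondecreasing and $\hat c(v)\le vx(v)-\int_0^vx$, where $x=0$ below the support. The right side equals $\int_0^{x(v)}z$ for the menu $z(s)=\inf\{v:x(v)\ge s\}$. This is $C(v)$ almost surely, and $Q=\mathbb Ex$. ∎

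## 3 Upper Bounds on Optimal Revenue

The first bound handles two bidders.

**Lemma 3.1.** *If $F$ is regular, every menu has $H\le\mathbb E\,g(\min\{v_1,v_2\})$.*

*Proof.* The concave function $g$ is a nonnegative mixture of the functions $y\mapsto\min\{y,B\}$ with $B\in(0,\infty]$. It therefore suffices to show that $\mathbb E\min\{C,B\}\le\mathbb E\min\{v_1,v_2,B\}$.

Let $s_0=\sup\{s<\bar s:\int_0^sz\le B\}$, so that $\mathbb E\min\{C,B\}=\int_0^{s_0}zq$. Let $\bar q$ be the average of $q$ on $(0,s_0)$. Since $zq\le R(q)$ and $s_0\le1$, Jensen's inequality bounds the integral by $R(\bar q)$. Since $z$ increases and $q$ decreases, Chebyshev's integral inequality bounds it by $B\bar q$.

On the other hand,
$$\mathbb E\min\{v_1,v_2,B\}=2\int_0^1\min\{R(q),Bq\}\,dq.$$
The integrand is nonnegative and concave, so twice its integral is at least its value at $\bar q$. ∎

The second bound is for large markets with $c(p)=p^d$. For $z\ge b>0$, define
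$$\pi_b(z)=S(z)(1-b/z),\qquad\Pi(b)=\max_{z\ge b}\pi_b(z).$$

**Lemma 3.2.** *Let $F$ be regular, $d>1$, $q_0\in[0,1/2]$ and $\bar v=v(q_0)\le\infty$. Put*
$$V=\frac d{d-1}\int_0^{\bar v^a}\Pi(u^{d-1})\,du.$$
*Then $V\asymp\mathbb E\min\{v,\bar v\}^a$ and*
$$OPT\le(nV)^{1-1/d}+nq_0(2\bar v)^{1/d},$$
*where the last term is $0$ if $q_0=0$.*

*Proof.* The estimate of $V$ follows from $S(2b)/2\le\Pi(b)\le S(b)$. Assume $V<\infty$ and fix a menu with $Q\le1/n$. Write $C=C_1+C_2$, where $C_1$ comes from the units with $z\le\bar v$. Then $H\le\mathbb EC_1^{1/d}+\mathbb EC_2^{1/d}$.

The payment $C_2$ vanishes outside an event of probability $q_0$. If $q_0>0$, Lemma 2.1 gives $\mathbb EC_2\le\sup_{q\le q_0}R(q)\le2q_0\bar v$. Hence $\mathbb EC_2^{1/d}\le q_0(2\bar v)^{1/d}$ by Jensen's inequality.

For $C_1$, put $k=nV$ and substitute $u=k^{1/d}p(s)$, so that $u^d=k\int_0^sz$. Integrating over the units with $0<z\le\bar v$ gives
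$$d\,k^{1/d}\,\mathbb EC_1^{1/d}-kQ\le d\int S(z)\Big(1-\frac{u^{d-1}}z\Big)du\le(d-1)V.$$
The last step uses that the integrand is nonpositive for $u>\bar v^a$. Since $kQ\le V$, we obtain $n\,\mathbb EC_1^{1/d}\le k^{1-1/d}$. Now apply Lemma 2.2. ∎

## 4 Second-Price Mechanisms

With two bidders, we sell the whole good in a second-price auction on the bids $g(v_i)$. This is truthful, because $g(v_i)$ is the most that bidder $i$ is willing to pay.

With more bidders, payments must be spread among them. Let $c'$ denote the left derivative, with $c'(0)=0$. The **random-bid auction**, an instance of [6], runs as follows.

1. Draw independent uniform variables $X_i\in(0,1]$, and set $W_i=\max\{t\ge0:t\,c'(tX_i)\le v_i\}$.
2. Give the good to the bidder with the highest $W_i$, breaking ties at random.
3. Let $t_i=\max_{j\ne i}W_j$, and let $x_i$ be the probability that $i$ wins, given the reports and $(W_j)_{j\ne i}$. Charge her $t_ix_i$, whether or not she wins.

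Write $\Psi_n(\delta)=\Pr[\mathrm{Bin}(n,\delta)\ge2]$.

**Lemma 4.1** (cf. [6]). *The random-bid auction is truthful, even if each bidder reports her own payment function. Its revenue is*
$$APX=\int_0^\infty\Psi_n(\delta(t))\,dt,\qquad\text{where}\quad\delta(t)=\Pr[W_i\ge t]=\frac1t\int_0^tS(t\,c'(u))\,du.$$

*Proof.* Whatever bidder $i$ reports, she buys some quantity at the unit price $t_i$, which she cannot influence.

Under honest reporting, $\Pr[W_i\ge t\mid v_i]$ equals $D(t)=\max\{x\in[0,1]:t\,c'(tx)\le v_i\}$. This quantity maximizes the concave function $v_ix-c(tx)$ on $[0,1]$. By continuity, so does $D(t+)=\Pr[W_i>t\mid v_i]$. Her quantity $x_i$ lies between $D(t_i+)$ and $D(t_i)$, so it is optimal. In particular it is no worse than buying nothing.

The revenue $\sum_i\mathbb E[t_ix_i]$ is the expectation of the second-highest $W_i$, which gives the formula. ∎

The next lemma shows that the revenue of any menu forces demand at linear prices. Given a menu, let $H_t=\int_{\{\ell\ge t\}}q\ell\,ds$ be its revenue from units priced at $t$ or more.

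**Lemma 4.2.** *Let $F$ be regular. For every menu and every $t>0$, with $h=H_t/t$,*
$$\delta(t)\ge\frac h{\max\{1,\ 1-Q+h\}}.$$

*Proof.* Let $U=\{s:\ell(s)\ge t\}$. On $U$, put $r=\ell/t\ge1$ and $\sigma=1-q+qr\le r$. Differentiating $c(p(s))=\int_0^sz$ gives $t\,c'(p(s))=z(s)/r$ almost everywhere on $U$. By Lemma 2.1,
$$S\big(t\,c'(p(s))\big)\ge qr/\sigma.$$

Let $\theta=1/\max\{1,1-Q+h\}$. Define $\omega(p(s))=\theta\sigma/r$ for $s\in U$, and $\omega=0$ elsewhere. Then $0\le\omega\le1$, and
$$\int\omega(u)\,du=\theta t\int_U\sigma\,ds\le\theta t(1-Q+h)\le t.$$
Since $u\mapsto S(t\,c'(u))$ is nonnegative and nonincreasing, it follows that
$$t\,\delta(t)\ge\int\omega(u)\,S(t\,c'(u))\,du\ge\theta t\int_Uqr\,ds=\theta th.\qquad∎$$

We also need two calculus facts, proved in Appendix A.

**Lemma 4.3.** *For $w\ge0$, let $\psi_n(w)=\Psi_n\big(w/(n-1+\max\{1,w\})\big)$, and let $\psi=\psi_3$. Define*
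$$I(\gamma)=\int_0^\infty\min_{0\le w\le y}\big[\psi(w)+\gamma y(y-w)\big]\frac{dy}{y^2}.$$
*Then (i) $\psi_n\ge\psi$ for all $n\ge3$, and (ii) $I(0.3)\ge0.75$ and $I(0.21)\ge0.71$.*

**Theorem 4.4 (Half of the Optimum).** *For every convex payment function and every regular distribution, the second-price auction for $n=2$ and the random-bid auction for $n\ge3$ satisfy $APX\ge OPT/2$.*

*Proof.* For $n=2$, combine Lemmas 2.2 and 3.1.

Let $n\ge3$, and fix a menu with $Q\le1/n$ and $H>0$. By Lemma 2.2 it suffices to show that $APX\ge nH/2$. Put
$$K=\frac{(n-1)H}{1-Q},\qquad\xi=\frac{(n-1)Q}{1-Q}\in[0,1].$$
Then
$$nH=\frac{nK}{n-1+\xi}\le\frac{3K}{2+\xi}.\tag{1}$$

Substitute $y=K/t$, and let $w(y)=yH_t/H\in[0,y]$. In the notation of Lemma 4.2, we have $w=(n-1)h/(1-Q)$. Thus $h\ge w/n$ and $h/(1-Q+h)=w/(n-1+w)$, so
$$\delta(t)\ge\frac w{n-1+\max\{1,w\}}.$$
Lemmas 4.1 and 4.3(i) now give
$$\frac{APX}K\ge\int_0^\infty\psi(w(y))\,\frac{dy}{y^2}.$$

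The supply constraint limits how far $w(y)$ can fall below $y$. By Tonelli's theorem,
$$\int_0^\infty\Big(1-\frac{w(y)}y\Big)dy=\frac KH\int_0^\infty(H-H_t)\frac{dt}{t^2}=\frac KH\int_{\{\ell>0\}}q\,ds\le\xi.$$
Together, the last two displays give $APX/K\ge I(\gamma)-\gamma\xi$ for every $\gamma>0$. By Lemma 4.3(ii),
$$\frac{APX}K\ge\max\{0.75-0.3\,\xi,\ 0.71-0.21\,\xi\}\ge\frac3{2(2+\xi)}.$$
For the last step, note that the right side is convex in $\xi$. The first linear function is at least as large at $\xi=0$ and $\xi=1/2$, and the second is at least as large at $\xi=1/2$ and $\xi=1$. Comparing with (1) completes the proof. ∎

## 5 Proportional Allocation Mechanisms

From now on $c(p)=p^d$ with $d>1$ known. To approach the full optimum, we divide the good in proportion to scores, and we learn the scoring rule from other bidders.

A **schedule** is a nondecreasing function $z:(0,\bar u)\to(0,\infty)$ with $\bar u<\infty$ and $z(u)\ge u^{d-1}$. It defines
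$$P(v)=|\{u:z(u)\le v\}|,\qquad y(v)=d\int_0^{P(v)}\frac{u^{d-1}}{z(u)}\,du.$$
The **score** $y$ is nondecreasing and at most $\bar y=d\cdot\bar u$. Directly from the definitions,
$$\int_{[0,v]}t\,dy(t)=P(v)^d,\qquad d\,\mathbb EP-\mathbb Ey=d\int_0^{\bar u}\pi_{u^{d-1}}(z(u))\,du.\tag{2}$$

**Lemma 5.1.** *Give each member $i$ of a group of $k$ bidders the allocation*
$$x_i=\frac kn\cdot\frac{y(v_i)}{\bar y+\sum_jy(v_j)},$$
*where the sum is over the group. Charge Myerson's perceived payments $c(p_i)=\int_{[0,v_i]}t\,dx_i(t)$. This is truthful, and*
$$\mathbb Ep_i\ge n^{-1/d}\,\frac{\mathbb EP}{(\mathbb Ey+4\bar y/k)^{1/d}}.$$

*Proof.* The allocation is monotone in $v_i$, so the mechanism is truthful. Put $A=\bar y+\sum_{j\ne i}y(v_j)\ge\bar y$. On $[0,\bar y]$, the derivative of $t/(t+A)$ is at least $A/(A+\bar y)^2\ge1/(A+3\bar y)$. By (2),
$$c(p_i)\ge\frac kn\cdot\frac{P(v_i)^d}{A+3\bar y}.$$
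Take $d$-th roots. Since $A$ is independent of $v_i$, Jensen's inequality in $A$ gives the claim. ∎

Given a sample of $m\ge2$ bids, let $\hat S(z)$ be the fraction of them that are at least $z$. Let $\hat z(b)$ be the smallest maximizer of $\hat S(z)(1-b/z)$ over $z\ge b$. The **learned schedule** is $z(u)=\hat z(u^{d-1})$, with $\bar u^{d-1}$ equal to the second-highest bid in the sample.

This function is nondecreasing. Indeed, in this range the maximizers are sample points, and the coefficient $\hat S(z)/z$ of $-b$ strictly decreases along them. If $\bar u=0$, nothing is allocated.

For $n\ge4$, the **cross-sampling mechanism** splits the bidders in advance into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. It applies Lemma 5.1 to each group, using the schedule learned from the other. It is feasible, truthful and prior-free.

The following estimate is proved in Appendix B.

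**Lemma 5.2.** *Let $\chi(q)=\min\{q,\ q^{1/3}m^{-2/3}\}$. For regular $F$ and every $b>0$,*
$$\mathbb E\big[\Pi(b)-\pi_b(\hat z(b))\big]\lesssim\chi(S(b)).$$

**Theorem 5.3 (Cross-Sampling).** *For MHR distributions and every $d>1$, the cross-sampling mechanism has $1-APX/OPT\lesssim n^{-2/3}$. For regular distributions,*
$$1-\frac{APX}{OPT}\lesssim\begin{cases}n^{-2/3},&d>4,\\ n^{-2/3}\log n,&d=4,\\ n^{-(d-2)/(d-1)},&2<d<4,\\ \log\log n/\log n,&d=2.\end{cases}$$

*Proof.* We may assume that $n$ is large. Take $q_0$, $\bar v$ and $V$ as in Lemma 3.2. Each choice of $q_0$ below makes $V$ finite.

Fix a group of size $k$, and condition on the other $m=n-k$ bids. Put $Y=\mathbb Ey+4\bar y/k$, and write $b=u^{d-1}$. Since $\pi_b\ge0$, (2) gives $d\,\mathbb EP-Y\ge(d-1)V-\Delta$, where
$$\Delta=d\int_0^{\bar v^a}\Big[\Pi(b)-\pi_b(\hat z(b))\mathbf 1\{u<\bar u\}\Big]du+\frac{4\bar y}k\ge0.$$
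The weighted AM–GM inequality gives $d\,\mathbb EP-Y\le(d-1)\big((\mathbb EP)^d/Y\big)^a$. By Lemma 5.1, and because $(x^+)^{1-1/d}\ge x$ for $x\le1$,
$$\mathbb Ep_i\ge n^{-1/d}V^{1-1/d}\Big(1-\frac\Delta{(d-1)V}\Big).$$

Now average over the sample. We have
$$\Pi(b)\Pr[\bar u\le u]\le S(b)\Pr[\mathrm{Bin}(m,S(b))\le1]\lesssim\chi(S(b)).$$
Together with Lemma 5.2, this bounds the expectation of the integral in $\Delta$ by a constant times
$$\int_0^{\bar v^a}\chi(S(u^{d-1}))\,du=\int_0^1\min\{v(q),\bar v\}^a\,\chi'(q)\,dq.$$
Also $\bar u\le v_{(2)}^a$, where $v_{(2)}$ is the second-highest of all $n$ values. Its quantile has density $n(n-1)q(1-q)^{n-2}$. Summing over the bidders and applying Lemma 3.2, we obtain
$$1-\frac{APX}{OPT}\lesssim\frac{E_1+E_2}V+\frac{nq_0\bar v^{1/d}}{(nV)^{1-1/d}},\tag{3}$$
where
$$E_1=\int_0^1\min\{v(q),\bar v\}^a\min\{1,(nq)^{-2/3}\}\,dq,\qquad E_2=\int_0^1v(q)^a(n-1)q(1-q)^{n-2}\,dq.$$
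In all cases $V\gtrsim\kappa^a$.

*MHR distributions, or regular distributions with $d>2$.* Take $q_0=0$, so that $E_2\lesssim E_1$. If $F$ is MHR, convexity of $-\ln S$ gives $v(q)\le\kappa\max\{1,\log_2(1/q)\}$, and so $E_1\lesssim\kappa^an^{-2/3}$. If $F$ is regular, then $v(q)\le\kappa/q$. Hence $E_1/\kappa^a$ is $O(n^{-2/3})$ for $a<1/3$, is $O(n^{-2/3}\log n)$ for $a=1/3$, and is $O(n^{a-1})$ for $1/3<a<1$.

*Regular distributions with $d=2$.* Take $q_0=1/(n\ln n)$. Then $V\gtrsim\int_{n^{-1/2}}^{1/2}R(q)\,dq/q$. By Lemma 2.1, $R(q)\le2R(q')$ whenever $q\le q'\le1/2$. It follows that $R(q)\lesssim V/\ln n$ for $q\le n^{-1/2}$. For all $q$ we have $R(q)\le\kappa\lesssim V$. Therefore
$$E_1=R(q_0)+\int_{q_0}^1R(q)\min\{1,(nq)^{-2/3}\}\frac{dq}q\lesssim V\Big(\frac{\ln\ln n}{\ln n}+n^{-1/3}\Big).$$
By Jensen's inequality, $E_2\le R(1/n)\lesssim V/\ln n$. The last term of (3) equals $\sqrt{nq_0R(q_0)/V}\lesssim1/\ln n$. ∎

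## 6 Limits of Prior-Free Mechanisms

The distributions used in this section have continuous positive densities on a bounded interval starting at $0$, as assumed in [10].

**Theorem 6.1 (Lower Bounds).** *Let $d>1$, and let $n$ be large enough in terms of $d$. Every truthful prior-free mechanism has $1-APX/OPT\gtrsim n^{-2/3}$ on some MHR distribution. On some regular distribution, it has*
$$1-\frac{APX}{OPT}\gtrsim\begin{cases}n^{-(d-2)/(d-1)},&d>2,\\ 1/\log n,&d=2,\\ 1,&1<d<2.\end{cases}$$

*Proof.* **The distributions.** Let $N_0=N_0(d)$ be large, and let $1\le M\le n/N_0$. Put $N=n/M$, $J=\lceil N^{1/3}\rceil$ and $h=1/(2J)$. Cut $[1/4,3/4]$ into $J$ blocks $[t_j,t_j+h]$. For $\sigma\in\{0,1\}^J$, define a density on $[0,1]$ by
$$\phi_\sigma(t)=1+\frac{\sigma_jh}{10}\sin\frac{2\pi(t-t_j)}h\quad\text{on block }j,$$
and $\phi_\sigma=1$ outside the blocks. This density is MHR, because $|\phi_\sigma'|\le2\pi/10<0.81\le\phi_\sigma^2$.

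Let $F_\sigma$ have $S(v)=1/(1+v)$ on $[0,M-1]$, and density $\phi_\sigma(t)/M^2$ at $v=M-1+Mt$ for $t\in[0,1]$. Its virtual value $v-S/f$ is continuous, constant on the first piece and increasing on the second. So $F_\sigma$ is regular, and it is MHR when $M=1$.

Define
$$\lambda_\sigma(v)=\frac1v+\frac{S(v)}{v^2f(v)},\qquad P_\sigma=\lambda_\sigma^{-a}\le v^a,\qquad V_\sigma=\mathbb E_\sigma P_\sigma.$$
As a function of the quantile, $\lambda_\sigma$ is the derivative of the convex function $q^2/R(q)$. Hence $P_\sigma$ is nondecreasing in $v$. Since $\lambda_\sigma f=-(S/v)'$, every nondecreasing $C$ with $C(0+)=0$ satisfies
$$\mathbb E_\sigma\int_{(0,v]}\frac{dC(z)}z=\mathbb E_\sigma[\lambda_\sigma C].\tag{4}$$

Each block has probability $h/M$. On the blocks, $v\asymp M$, $S/(vf)\asymp1$ and $P_\sigma\asymp M^a$. Off the blocks, neither $f$ nor $S$ depends on $\sigma$. Thus $V_\sigma\asymp V_0\gtrsim M^{a-1}$ for all $\sigma$. Put $\omega=M^{a-1}/V_0$ and $k_\sigma=nV_\sigma$.

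**A seller who knows $\sigma$.** Use the schedule $z(u)=\min\{v:P_\sigma(v)\ge u\}$, with $\bar u=(2M-1)^a$. It has $P=P_\sigma$, and (4) gives $\mathbb Ey=\mathbb E[\lambda_\sigma P_\sigma^d]=V_\sigma$. Lemma 5.1 with a single group yields
$$OPT_\sigma\ge k_\sigma^{1-1/d}\big(1-O(\omega/N)\big).\tag{5}$$

**A seller who does not.** Fix a truthful prior-free mechanism. Let $x_i(\mathbf v)$ and $C_i(\mathbf v)$ be the allocation and perceived payment of bidder $i$, averaged over the coins. For each $\mathbf v_{-i}$, truthfulness gives $C_i\le v_i$ and $dC_i=v_i\,dx_i$. By (4),
$$\sum_i\mathbb E_\sigma[\lambda_\sigma(v_i)C_i]\le\sum_i\mathbb E_\sigma x_i\le1.$$
Also $APX_\sigma\le\sum_i\mathbb E_\sigma C_i^{1/d}$.

Let $\eta_i^\sigma=(k_\sigma C_i)^{1/d}/P_\sigma(v_i)$ and $\rho(\eta)=\eta^d-1-d\cdot(\eta-1)\ge0$. Then
$$d\,(k_\sigma C_i)^{1/d}-k_\sigma\lambda_\sigma(v_i)C_i=P_\sigma(v_i)\big(d-1-\rho(\eta_i^\sigma)\big).$$
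Summing over $i$ and taking expectations gives
$$APX_\sigma\le k_\sigma^{1-1/d}\Big(1-\frac{\Delta_\sigma}{d\,k_\sigma}\Big),\qquad\Delta_\sigma=\sum_i\mathbb E_\sigma\big[P_\sigma(v_i)\rho(\eta_i^\sigma)\big].\tag{6}$$

Let $\sigma$ and $\sigma'$ differ only in that $\sigma_j=0$ and $\sigma'_j=1$. The products $P_\sigma f_\sigma$ and $P_{\sigma'}f_{\sigma'}$ agree off block $j$, and differ by a factor $1+O(h)$ on it. Hence $|\ln(V_{\sigma'}/V_\sigma)|\lesssim h^2$.

Let $B_j$ be the set of values in block $j$ at which the sine is at least $1/2$. Passing from $\sigma$ to $\sigma'$ multiplies $f$ on $B_j$ by at least $1+h/20$, and it does not increase $S$. So $\ln(P_{\sigma'}/P_\sigma)\gtrsim h$ on $B_j$.

The function $C_i$ does not depend on $\sigma$. Thus, for large $N_0$ and every profile with $v_i\in B_j$, either $C_i=0$ or $\ln(\eta_i^\sigma/\eta_i^{\sigma'})\gtrsim h$. In both cases,
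$$\rho(\eta_i^\sigma)+\rho(\eta_i^{\sigma'})\gtrsim h^2.$$

The Kullback–Leibler divergence of the law of $\mathbf v_{-i}$ under $\sigma'$ from its law under $\sigma$ is at most $n(h/M)(h/10)^2\le1/800$. By Pinsker's inequality, the two laws share at least half of their mass. So the contributions of the event $\{v_i\in B_j\}$ to the $i$-th terms of $\Delta_\sigma$ and $\Delta_{\sigma'}$ add up to $\gtrsim M^a\cdot h^2\cdot h/M$.

Sum over $i$ and $j$, and average over $\sigma$. Some $\sigma$ then has $\Delta_\sigma\gtrsim nM^{a-1}h^2$. For large $N_0$, (5) and (6) give
$$1-APX_\sigma/OPT_\sigma\gtrsim\omega N^{-2/3}.$$

**Choice of $M$.** Taking $M=1$ proves the MHR bound. For the others, take $M=n/N_0$. Then $V_0\le\mathbb Ev^a$, which is $O(1)$ for $a<1$, $O(\log n)$ for $a=1$, and $O(M^{a-1})$ for $a>1$. Accordingly $\omega\gtrsim n^{a-1}$, $\omega\gtrsim1/\log n$, or $\omega\gtrsim1$. ∎

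## 7 Conclusion

With regular values, a truthful seller who knows neither the prior nor the payment function can secure half of the optimal revenue. For known payment functions $p^d$ and MHR values, which covers the setting of the main theorem of [10], the cost of not knowing the prior is of order $n^{-2/3}$. For regular values this cost vanishes in large markets when $d\ge2$, but not when $1<d<2$.

Two questions remain open. We have not determined the best constant in Theorem 4.4. For regular values, our bounds on the loss differ by a factor $\log\log n$ at $d=2$ and by a factor $\log n$ at $d=4$.

## References

[1] S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. *SIAM J. Comput.*, 2014.

[2] E. Balkanski and J. Hartline. Bayesian budget feasibility with posted pricing. *WWW*, 2016.

[3] J. Bulow and P. Klemperer. Auctions versus negotiations. *Amer. Econ. Rev.*, 1996.

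[4] P. Dhangwatnotai, T. Roughgarden and Q. Yan. Revenue maximization with a single sample. *Games Econ. Behav.*, 2015.

[5] Y. Feng and J. Hartline. An end-to-end argument in mechanism design (prior-independent auctions for budgeted agents). *FOCS*, 2018. arXiv:1804.01977.

[6] Y. Feng, J. Hartline and Y. Li. Selling to non-linear agents: A demand-based auction. arXiv:2003.00545.

[7] Y. Feng and Y. Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv preprint, 2024.

[8] R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.

[9] A. Goldberg, J. Hartline, A. Karlin, M. Saks and A. Wright. Competitive auctions. *Games Econ. Behav.*, 2006.

[10] A. Greenwald, T. Oyakawa and V. Syrgkanis. Simple vs optimal mechanisms in auctions with convex payments. arXiv:1702.06062, 2017.

[11] J. Hartline, A. Johnsen and Y. Li. Benchmark design and prior-independent optimization. *FOCS*, 2020. arXiv:2001.10157.

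[12] J. Kim and D. Pollard. Cube root asymptotics. *Ann. Statist.*, 1990.

[13] W. Olszewski and R. Siegel. Performance-maximizing large contests. *Theoretical Economics* 15:57–88, 2020.

[14] M. Sundararajan and Q. Yan. Robust mechanisms for risk-averse sellers. *EC*, 2010. arXiv:1002.2477.

[15] A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.

[16] A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.

[17] M. Zhang. Optimal contests with incomplete information and convex effort costs. *Theoretical Economics* 19:95–129, 2024.

## A Proof of Lemma 4.3

**(i)** Fix $w>0$, treat $n$ as real, and let $\delta=w/(n-1+\max\{1,w\})$. Then $1-\psi_n(w)=(1-\delta)^{n-1}(1+(n-1)\delta)$. The derivative of its logarithm with respect to $n$ is $\ln(1-\delta)+\delta+\beta\delta^2$, where
$$\beta=\frac1{1+(n-1)\delta}\quad(w\ge1),\qquad\beta=\frac{(n-1)\delta}{(1-\delta)(1+(n-1)\delta)}\quad(w\le1).$$
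In the first case $(n-1)\delta\ge1-\delta$, and in the second $(n-1)\delta\le1-\delta$. Either way $\beta\le1/(2-\delta)$. The derivative is therefore at most $\ln(1-\delta)+2\delta/(2-\delta)\le0$, so $\psi_n(w)$ is nondecreasing in $n$.

**(ii)** Explicitly,
$$\psi(w)=\frac{w^2}3-\frac{2w^3}{27}\quad(w\le1),\qquad\psi(w)=\frac{w^2(w+6)}{(w+2)^3}\quad(w\ge1).$$
For $w>1$ the derivative $24w/(w+2)^4$ is decreasing, so $\psi$ is concave there. A minimum over $w\in[1,y]$ is thus attained at an endpoint. The integrand of $I(\gamma)$ is therefore at least $\min\{A(y),B(y)\}$, where
$$A(y)=\gamma+\frac1{y^2}\min_{0\le w\le1}\big(\psi(w)-\gamma yw\big),\qquad B(y)=\frac{y+6}{(y+2)^3}.$$
The function $B$ is decreasing, and $\int_y^\infty B=\frac1{y+2}+\frac2{(y+2)^2}$. Since $\psi(w)\ge\frac7{27}w^2$ on $[0,1]$,
$$A(y)\ge\gamma-\tfrac{27}{28}\gamma^2\quad\text{for all }y.\tag{7}$$

For $\gamma=0.3$, (7) gives $A>0.213>B(1.25)$. Hence
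$$I(0.3)\ge1.25\,B(1.25)+\int_{1.25}^\infty B>0.263+0.497=0.76.$$

For $\gamma=0.21$ we need the sharper bound
$$\psi(w)-sw\ge-\tfrac34s^2-\tfrac38s^3\qquad(0\le w\le1,\ 0<s\le\tfrac13).\tag{8}$$
Writing $w=\frac32s(1+x)$ turns (8) into $6x^2\ge s\big(2(1+x)^3-3\big)$. For $x\le1$, this follows from $s\le1/3$ and
$$18x^2-2(1+x)^3+3\ge1-6x+10x^2>0.$$
For $x\ge1$, use $s(1+x)\le2/3$. The right side is then at most $\frac43(1+x)^2\le\frac{16}3x^2$. This proves (8).

For $y\ge1.58$, (7) gives $A(y)>0.167>B(y)$. For $y\le1.58$, (8) with $s=0.21y$ gives
$$A(y)\ge L(y):=0.176925-0.003473\,y.$$
The difference $B-L$ is decreasing on $[0,1.58]$, and its value at $1.5$ lies in $(0,0.0033)$. Therefore
$$I(0.21)\ge\int_0^{1.5}L+\int_{1.5}^\infty B-0.08\cdot0.0033>0.26148+0.44897-0.00027>0.71.\qquad∎$$

## B Proof of Lemma 5.2

We use the following maximal inequality [16, Theorems 2.6.7 and 2.14.1]. Let $\mathcal F$ be a pointwise measurable VC-subgraph class with envelope $G$, and let $\mathbb E_m$ denote the average over $m$ i.i.d. samples. Then
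$$\mathbb E\sup_{f\in\mathcal F}|\mathbb E_mf-\mathbb Ef|^2\le C_0\,\mathbb EG^2/m,$$
where $C_0$ depends only on the VC index of $\mathcal F$.

Assume $S(b)>0$, since otherwise there is nothing to prove. Let $z^*$ maximize $\pi_b$. Put $q^*=S(z^*)$ and $\varepsilon=1-b/z^*$, so that $\Pi:=\Pi(b)=\varepsilon q^*$. For $z\ge b$, put
$$q=S(z),\qquad\varphi=1-b/z,\qquad r=r(z)=\Pi-q\varphi\in[0,q^*].$$

**Near-optimal thresholds are close to $z^*$.** Optimality of $z^*$ says that $R(x)\le bx^2/(x-\Pi)$ for $x>\Pi$, with equality at $x=q^*$. Being concave, $R$ lies below the tangent to this function at $q^*$. For $q>0$ this gives
$$\frac{bq}{1-\varphi}=zq\le R(q)\le\frac{b\,\big(\varepsilon q^*+(1-2\varepsilon)q\big)}{(1-\varepsilon)^2}.$$
Substituting $\varepsilon q^*=r+q\varphi$ and simplifying, we get
$$q(\varphi-\varepsilon)^2\le(1-\varphi)r\le r,\tag{9}$$
which also holds when $q=0$. Consequently,
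$$\begin{aligned}\varepsilon(q^*-q)&=r+q(\varphi-\varepsilon)\le2\sqrt{rq^*}&&\text{if }q<q^*,\\ \varphi(q-q^*)&=q^*(\varepsilon-\varphi)-r\le\sqrt{rq^*}&&\text{if }q>q^*.\end{aligned}\tag{10}$$

**An envelope.** Let $f_z(v)=(1-b/z)\mathbf 1\{v\ge z\}$ and $\mathcal F_\tau=\{f_z-f_{z^*}:r(z)\le\tau\}$. This class consists of scaled threshold functions minus a fixed function. It is pointwise measurable, and its VC index is bounded by an absolute constant.

Consider a value with quantile $s$. There $|f_z-f_{z^*}|$ equals

- $|\varphi-\varepsilon|$ if $s\le\min\{q,q^*\}$,
- $\varepsilon$ if $q<s\le q^*$,
- $\varphi$ if $q^*<s\le q$,

and it vanishes otherwise. By (9) and (10), $\mathcal F_\tau$ has an envelope $G$ with
$$G^2=\min\Big\{1,\frac{\tau q^*}{s^2}\Big\}+\min\Big\{1,\frac{4\tau q^*}{(s-q^*)^2}\Big\},\qquad\mathbb EG^2\le10\sqrt{\tau q^*}.$$

**Summing over scales.** Write $\hat z=\hat z(b)$. By definition, $\mathbb E_m(f_{\hat z}-f_{z^*})\ge0$. If $\tau/2<r(\hat z)\le\tau$, some member of $\mathcal F_\tau$ thus has a sample mean exceeding its true mean by more than $\tau/2$. By the maximal inequality and Markov's inequality, this has probability $O\big(\sqrt{\tau q^*}/(m\tau^2)\big)$.

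Let $\tau_0=(q^*)^{1/3}m^{-2/3}$. Summing over $\tau=2^j\tau_0$ with $j\ge1$ gives
$$\mathbb E\,r(\hat z)\lesssim\tau_0+\frac{\sqrt{q^*}}{m\sqrt{\tau_0}}=2\tau_0.$$
Since also $r(\hat z)\le q^*\le S(b)$, the lemma follows. ∎
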